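\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=brown]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Full dimensional KAM tori by one contraction]{Full Dimensional KAM Tori for the Nonlinear Schr\"odinger Equation by One Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cong's theorem that the equation
\[
\ii u_t-u_{xx}+V*u+\epsilon|u|^4u=0,\qquad x\in\mathbb T,
\]
has linearly stable full dimensional tori with prescribed Diophantine frequencies and actions $I_n\sim e^{-2\ln^\sigma|n|}$, for every $\sigma>2$. The Newton iteration is replaced by one quadratic differential equation for the Hamiltonian, in which nothing is divided by a small divisor. One application of the contraction principle solves this equation and determines $V$.
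\end{abstract}

\maketitle

\section{Introduction and main results}

The nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\ii u_t-u_{xx}+V*u+\epsilon|u|^4u=0,\qquad x\in\mathbb T,
\end{equation}
is the standard model for KAM theory with all modes excited. Kuksin \cite[Problem 7.1]{Kuk} asked whether Hamiltonian PDEs have full dimensional tori whose actions $I_n$ decay only like a power of $|n|$. For \eqref{nls}, Bourgain \cite{Bou05} obtained tori with $I_n\sim e^{-\sqrt{|n|}}$, and Cong \cite{Cong} reached
\begin{equation}\label{decay}
I_n\sim e^{-2\ln^\sigma|n|},\qquad\sigma>2.
\end{equation}
The purpose of this paper is to give a simpler proof of Cong's theorem.

With $u=\sum q_ne^{\ii nx}$, equation \eqref{nls} becomes $\dot q_n=\ii\,\partial H/\partial\bar q_n$, where
\begin{equation}\label{ham}
H=\sum_{n\in\Z}(n^2+V_n)|q_n|^2+\epsilon R,\qquad
R=\frac13\sum_{n_1-n_2+\dots-n_6=0}q_{n_1}\bar q_{n_2}q_{n_3}\bar q_{n_4}q_{n_5}\bar q_{n_6}.
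\end{equation}
Following Bourgain, we call $\omega\in[0,1]^\Z$ Diophantine with constant $\gamma>0$ if
\begin{equation}\label{dio}
\operatorname{dist}\Big(\sum_nl_n\omega_n,\Z\Big)\ge\gamma\prod_n\frac1{1+l_n^2\langle n\rangle^4},\qquad\langle n\rangle=\max\{1,|n|\},
\end{equation}
for all finitely supported $l\in\Z^\Z\setminus\{0\}$. Almost every $\omega$ satisfies this for some $\gamma$ \cite[Lemma 4.1]{Bou05}. Fix any constant $c(\sigma)\ge e^{2\sigma}$ (the one used in \cite{Cong} qualifies), and put
\[
\fl n=\max\{c(\sigma),|n|\},\qquad w_n=\ln^\sigma\fl n,\qquad a_n=e^{-w_n},\qquad\Omega_n=n^2+\omega_n .
\]
Let $\mathfrak H_s$ be the space of sequences with $\|q\|_s=\sup_n|q_n|e^{sw_n}<\infty$, and let $\mathcal T=\{z:|z_n|=a_n\text{ for all }n\}\subset\mathfrak H_1$.

\begin{thm}\label{main}
For $\sigma>2$ and $\gamma>0$ there are $\epsilon_*,C>0$, depending only on $\sigma$ and $\gamma$, with the following property. If $\omega$ satisfies \eqref{dio} and $0<\epsilon<\epsilon_*$, then there are a real sequence $V$ and a real analytic symplectic embedding $\Phi$ of a neighbourhood of $\mathcal T$ into $\mathfrak H_1$, with
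\[
\sup_n|V_n-\omega_n|\le C\epsilon,\qquad\|\Phi(z)-z\|_1\le C\epsilon,
\]
such that $\mathcal E=\Phi(\mathcal T)$ is an invariant torus of \eqref{nls} and:
\begin{enumerate}
\item the actions $I_n=|q_n|^2$ on $\mathcal E$ satisfy $\frac14e^{-2\ln^\sigma\fl n}\le I_n\le4e^{-2\ln^\sigma\fl n}$ for all $n$;
\item the frequencies are $n^2+\omega_n$, that is, $t\mapsto\Phi\big((e^{\ii\Omega_nt}z_n)_n\big)$ is a solution for each $z\in\mathcal T$;
\item $\mathcal E$ is linearly stable: up to a constant, $H\circ\Phi=\sum\Omega_n|z_n|^2+Z$, where $Z$ is of second order in the variables $|z_n|^2-a_n^2$. For the linearized flow, the variations of the actions are constant and those of the angles grow at most linearly.
\end{enumerate}
\end{thm}

\begin{rem}\label{range}
The theorem gives $V\in[0,1]^\Z$ whenever $\omega\in[C\epsilon,1-C\epsilon]^\Z$. The statement in arXiv:2103.14777 asserts $V\in[0,1]^\Z$ without this proviso, but its proof yields only $\sup_n|V_n-\omega_n|=O(\epsilon^{0.4})$. Some proviso is necessary: Proposition \ref{shift} shows that $V\in[0,1]^\Z$ is impossible when $\liminf_{|n|\to\infty}\omega_n=0$. This is the only point at which we depart from that statement.
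\end{rem}

Almost periodic solutions of Hamiltonian PDEs were first obtained as limits of quasi-periodic ones \cite{Bou96,Pos02}, which forces a very fast decay of the actions. That approach now works without external parameters \cite{BGR,BP}. Bourgain's scheme \cite{Bou05} treats all modes at once. It was extended to $I_n\sim e^{-|n|^\theta}$, $0<\theta<1$, by Cong, Liu, Shi and Yuan \cite{CLSY}, and recast as a counterterm theorem by Biasco, Massetti and Procesi \cite{BMP}. Corsi, Gentile and Procesi \cite{CGP} construct Gevrey solutions by tree expansions. The decay \eqref{decay} appeared first for short range lattices, in work of P\"oschel \cite{Pos90}. For NLS it was reached by KAM iteration in \cite{Cong}, and in \cite{Wu} for nonlinearities depending on $x$. Tong and Li \cite{TL} recently showed that tori with polynomial decay can fail to persist for a suitable Diophantine potential.

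Here is the idea of our proof. Put $J_n=|q_n|^2-a_n^2$. We deform $H$ by a symplectic flow in an auxiliary time $\tau$, chosen so that the nonresonant coefficients of order $0$ and $1$ in $J$ obey
\[
\partial_\tau P_M+|l\cdot\Omega|P_M=\text{quadratic terms}.
\]
A small divisor $l\cdot\Omega$ is then just a slow rate of damping. If this rate is below $4/\tau$, the monomial involves many or high modes. Shrinking the domain at the speed
\begin{equation}\label{delta}
\delta(\tau)=\frac1{\tau\ln\tau\,(\ln\ln\tau)^{\sigma/2}}
\end{equation}
then supplies the missing damping, and $\delta$ is integrable at infinity because $\sigma>2$. We can therefore ask the terms of order $0$ and $1$ to decay like $\tau^{-4}$ and $\tau^{-2}$. With these weights the quadratic terms gain a factor $\tau^{-2}$, and the equation becomes a contraction. The coefficients of the $J_n$ themselves are not damped. We require them to vanish at $\tau=\infty$, and their initial values then define $V$. No sequence of transformations, truncation, Lie series or inversion of a frequency map is needed.

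Several ingredients are borrowed. The flow is a variant of Treschev's continuous averaging \cite{Tre97}, and the generator with $\sgn(l\cdot\Omega)$ is that of his normalization flow \cite{Tre23}. Compare Wegner's flow equations \cite{Weg}, and Chernyshev's proof of the Siegel--Bruno theorem by continuous averaging \cite{Che}. The expansion in $J$, and the control of the two highest modes by the others, are Bourgain's \cite{Bou05}. Lemmas \ref{tame} and \ref{div} adapt arithmetic estimates of \cite{Cong} and are proved here in full. The majorant norm, its monotonicity in the weight, and the treatment of $V$ as a counterterm follow \cite{BMP}. The condition at $\tau=\infty$ is the Lyapunov--Perron device. Alazard and Shao \cite{AS} reduced finite dimensional KAM theorems to standard fixed point theorems by a different, paradifferential, method. What we believe to be new is the boundary value problem \eqref{flow}--\eqref{bc} and the norm in which it is a contraction.

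\section{The Norm of the Hamiltonian}

Below, $C$ denotes constants depending only on $\sigma$ and $\gamma$. Note that $w_n\ge16$, and that $e^{-w_n/4}$ decays faster than any power of $|n|$.

Since $q_n\bar q_n=a_n^2+J_n$, the monomials
\[
M=M_{lm}=\prod_nq_n^{\max(l_n,0)}\bar q_n^{\max(-l_n,0)}J_n^{m_n},\qquad l\in\Z^\Z,\quad m\in\mathbb N^\Z\ \text{ finitely supported},
\]
form a basis of the polynomials in $q,\bar q$. Put
\[
\mu_n(M)=|l_n|+2m_n,\qquad|M|=\sum_n\mu_n(M),\qquad|m|=\sum_nm_n .
\]
We call $M$ \emph{admissible} if $M\ne1$ and $\sum l_n=\sum nl_n=0$. A \emph{Hamiltonian} is a series $P=\sum P_MM$ over admissible monomials which is real, meaning that the coefficients of $M_{lm}$ and $M_{-l,m}$ are conjugate. Additive constants are discarded. Admissible monomials are of three types:
\[
\text{I: } M=J_n;\qquad\text{II: } l\ne0,\ |m|\le1;\qquad\text{III: }|m|\ge2 .
\]
If $M$ is admissible and $l\neq0$, then $\sum|l_n|\ge4$. Hence $|M|\ge4$ for types II and III. When $\mu_n(M)>0$, we define
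\[
g_n(M)=\sum_j\mu_j(M)w_j-2w_n .
\]

\begin{lem}[\textbf{Tame inequality}]\label{tame}
If $n=\pm n_1\pm\dots\pm n_d$ and $|n_1|\ge\dots\ge|n_d|$, then
\begin{equation}\label{tame1}
\sum_{i\ge1}w_{n_i}-w_n\ge\frac12\sum_{i\ge2}w_{n_i}.
\end{equation}
Let $M$ be admissible, and list each $j\in\Z$ exactly $\mu_j(M)$ times, as $|n_1^*|\ge|n_2^*|\ge\cdots$. If $\mu_n(M)>0$, then
\begin{equation}\label{tame2}
g_n(M)\ge\frac12\sum_{i\ge3}w_{n_i^*}\ge8(|M|-2).
\end{equation}
\end{lem}

\begin{proof}
On $[c(\sigma),\infty)$ the function $f=\ln^\sigma$ is increasing and concave, and $f(2y)/f(y)\le(1+\frac{\ln2}{2\sigma})^\sigma\le\frac32$. Therefore
\begin{equation}\label{conc}
f(x+y)-f(x)\le f(2y)-f(y)\le\tfrac12f(y),\qquad x\ge y\ge c(\sigma).
\end{equation}
Since $\fl n\le\sum\fl{n_i}$, repeated use of \eqref{conc} gives \eqref{tame1}. For \eqref{tame2}, remove one copy of $n$ from the list. As $\sum jl_j=0$, and a factor $J_j$ contributes $j-j$, the index $n$ is a signed sum of the remaining ones. Now apply \eqref{tame1}, whose right side omits just two entries of the full list.
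\end{proof}

For $\frac12\le s\le1$ let $r_n=4e^{-sw_n}$. For basis monomials $M$ and polynomials $f=\sum f_MM$, set
\[
[M]_s=\prod_nr_n^{|l_n|}(r_n^2/2)^{m_n},\qquad[f]_s=\sum_M|f_M|[M]_s .
\]
For a Hamiltonian $P$ and $n\in\Z$, set
\[
|P|_{n,s}=\sum_M\mu_n(M)\,r_n^{-2}[M]_s\,|P_M| .
\]
This is nonincreasing in $s$, because $g_n(M)\ge0$ and
\begin{equation}\label{weight}
r_n^{-2}[M]_s=4^{|M|-2}2^{-|m|}e^{-sg_n(M)}\qquad\text{if }\mu_n(M)>0.
\end{equation}
The vector field $X_F=(\ii\,\partial F/\partial\bar q_n)_n$ acts on functions by $f\mapsto\{f,F\}$, where
\[
\{f,F\}=\ii\sum_j\big(\partial_{q_j}f\,\partial_{\bar q_j}F-\partial_{\bar q_j}f\,\partial_{q_j}F\big).
\]

\begin{lem}[\textbf{Poisson bracket}]\label{bracket}
The norm $[\,\cdot\,]_s$ is submultiplicative. If $M,M'$ are admissible, then
\begin{equation}\label{br}
[\{M,M'\}]_s\le2[M]_s[M']_s\sum_j\mu_j(M)\mu_j(M')r_j^{-2}.
\end{equation}
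Every nonconstant monomial $M''$ in $\{M,M'\}$ is admissible and satisfies
\[
\mu_n(M'')\le\mu_n(M)+\mu_n(M'),\qquad|m''|\ge|m|+|m'|-1 .
\]
\end{lem}

\begin{proof}
A product of monomials is expanded in the basis by substituting $a_n^2+J_n$ for each pair $q_n\bar q_n$. Since $a_n^2+r_n^2/2\le r_n^2$, the norm is submultiplicative. Leibniz's rule and $[\partial_{q_j}J_j]_s=[\partial_{\bar q_j}J_j]_s=2r_j^{-1}[J_j]_s$ give
\begin{equation}\label{der}
[\partial_{q_j}M]_s,\ [\partial_{\bar q_j}M]_s\le\mu_j(M)r_j^{-1}[M]_s,
\end{equation}
and \eqref{br} follows. Every $M''$ has $l''=l+l'$. The substitution neither raises the degree in $(q_n,\bar q_n)$ nor lowers the degree in $J$. Finally $\{J_i,J_j\}=0$, so Leibniz's rule for the bracket removes at most one factor $J$ from $MM'$.
\end{proof}

In particular the bracket of two Hamiltonians can be computed term by term, since
\begin{equation}\label{abs}
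\sum_{M,M'}|P_MP'_{M'}|\,[\{M,M'\}]_s\le2\sum_jr_j^2|P|_{j,s}|P'|_{j,s}.
\end{equation}
Let $B_s(\rho)$ be the open ball of radius $\rho$ about $0$ in $\mathfrak H_s$.

\begin{lem}[\textbf{Hamiltonian vector field}]\label{field}
If $K=\sup_n|P|_{n,s}<\infty$, then $P$ and $X_P$ are real analytic on $B_s(2)$. Moreover $\|X_P\|_s\le4K$ on $B_s(2)$, and $\|DX_P\|_{\mathfrak H_s\to\mathfrak H_s}\le CK$ on $B_s(7/4)$.
\end{lem}

\begin{proof}
Let $q$ and $\bar q$ vary independently in $B_s(2)$. Then $|q_n|,|\bar q_n|\le r_n$ and $|J_n|\le r_n^2/4+a_n^2\le r_n^2/2$, so $|f(q,\bar q)|\le[f]_s$ for every polynomial $f$. The series for $P$ is thus dominated by $K\sum r_n^2$. By \eqref{der}, those for $\partial_{q_n}P$ and $\partial_{\bar q_n}P$ are dominated by $Kr_n$. Cauchy's estimate bounds $DX_P$.
\end{proof}

\begin{lem}\label{initial}
The sextic term in \eqref{ham} satisfies $\sup_n|R|_{n,1/2}\le C$.
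\end{lem}

\begin{proof}
A term $q_{n_1}\bar q_{n_2}\cdots\bar q_{n_6}$ has norm at most $r_{n_1}\cdots r_{n_6}$, and the monomials in its expansion have $\mu_n\le\#\{i:n_i=n\}$. Hence
\[
|R|_{n,1/2}\le2\cdot4^4\sum_{n_1-n_2+\dots+n_5=n}e^{-\frac12(w_{n_1}+\dots+w_{n_5}-w_n)}\le10\cdot4^4\Big(\sum_je^{-w_j/4}\Big)^4 .
\]
The last step uses \eqref{tame1} and the fact that the largest index, once its position is chosen, is determined by the other four.
\end{proof}

\section{The KAM flow}

\subsection{Derivation of the flow equation}
Let $D=\sum\Omega_n|q_n|^2$. Up to a constant,
\[
H=D+\sum_n(V_n-\omega_n)J_n+\epsilon R .
\]
We look for Hamiltonians $P(\tau)$ and $F(\tau)$, $\tau\ge T$, such that $D+P(\tau)$ is transported by the flow of $X_{F(\tau)}$. This means that $\partial_\tau P+\{D+P,F\}=0$ up to constants. We take $F=\xi P$, where
\[
\xi P=\ii\sum_{M\text{ of type II}}\sgn(l\cdot\Omega)P_MM .
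\]
Put $\kappa_M=|l\cdot\Omega|$ for type II, and $\kappa_M=0$ otherwise. Since $\{D,M\}=-\ii(l\cdot\Omega)M$, we have $\{D,\xi P\}=\sum\kappa_MP_MM$. The equation becomes
\begin{equation}\label{flow}
\partial_\tau P_M+\kappa_MP_M=\{\xi P,P\}_M ,
\end{equation}
and we impose the boundary conditions
\begin{equation}\label{bc}
P_M(T)=\epsilon R_M\quad\text{(types II and III)},\qquad P_M(\infty)=0\quad\text{(type I)}.
\end{equation}
In integral form, the problem reads
\begin{equation}\label{int}
P=\epsilon P^0+\mathcal K\{\xi P,P\},
\end{equation}
where
\begin{align*}
P^0_M(\tau)&=e^{-\kappa_M(\tau-T)}R_M,&(\mathcal Kb)_M(\tau)&=\int_T^\tau e^{-\kappa_M(\tau-\tau')}b_M(\tau')\,d\tau'&&\text{(II, III)},\\
P^0_M(\tau)&=0,&(\mathcal Kb)_M(\tau)&=-\int_\tau^\infty b_M(\tau')\,d\tau'&&\text{(I)}.
\end{align*}
The operators $\xi$, $\mathcal K$ and the bracket preserve reality.

\subsection{The new norm}
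The Diophantine condition and the hypothesis $\sigma>2$ enter through the next lemma, which is proved in the Appendix. Recall $\delta$ from \eqref{delta}.

\begin{lem}[\textbf{Small divisors}]\label{div}
There is $T=T(\sigma,\gamma)\ge16$ such that $\int_T^\infty\delta\le\frac14$ and, for all $\tau\ge T$, we have $\delta(\tau)\ge\tau^{-2}$ and
\begin{equation}\label{damp}
|l\cdot\Omega|+\tfrac12g_n(M)\delta(\tau)\ge\frac4\tau
\end{equation}
whenever $M$ is admissible, $l\ne0$ and $\mu_n(M)>0$.
\end{lem}

Fix this $T$, and let
\[
s(\tau)=\frac12+\int_T^\tau\delta\in\Big[\frac12,\frac34\Big],\qquad p(M)=2\max\{2-|m|,0\}.
\]
With $r_n$ evaluated at $s=s(\tau)$, define
\[
W_n(M,\tau)=\tau^{p(M)}\mu_n(M)\,r_n^{-2}[M]_{s(\tau)},\qquad|P|^+_{n,\tau}=\sum_MW_n(M,\tau)|P_M(\tau)| .
\]
Write $NP=\sum|M|P_MM$, and put
\[
\|P\|=\sup_n\max\Big\{\sup_{\tau\ge T}|P|^+_{n,\tau},\ \int_T^\infty|NP|^+_{n,\tau}\frac{d\tau}{\tau^2}\Big\},\qquad
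\|b\|_*=\sup_n\int_T^\infty|b|^+_{n,\tau}\,d\tau .
\]
The Hamiltonians $P(\tau)$ with continuous coefficients and $\|P\|<\infty$ form a real Banach space $\mathcal X$.

\begin{lem}\label{bil}
For $P,P'\in\mathcal X$ we have $\|\{\xi P,P'\}\|_*\le4\|P\|\|P'\|$.
\end{lem}

\begin{proof}
Let $M$ be of type II, let $M'$ be admissible, and let $M''$ occur in $\{M,M'\}$. Since $|m''|\ge|m|+|m'|-1$ and $|m|\le1$,
\[
p(M'')\le2\max\{(1-|m|)+(2-|m'|),0\}\le p(M)+p(M')-2 .
\]
Put $x_M=\tau^{p(M)}[M]_{s(\tau)}|P_M|$, and define $x'_{M'}$ in the same way from $P'$. By Lemma \ref{bracket},
\begin{align*}
|\{\xi P,P'\}|^+_{n,\tau}
&\le\frac2{\tau^2}\sum_{M,M',j}\frac{\mu_n(M)+\mu_n(M')}{r_n^2}\,\frac{\mu_j(M)\mu_j(M')}{r_j^2}\,x_Mx'_{M'}\\
&\le\frac2{\tau^2}\Big(|NP|^+_{n,\tau}\|P'\|+|NP'|^+_{n,\tau}\|P\|\Big).
\end{align*}
For the term with $\mu_n(M)$ we summed first over $M'$, then over $j$ using $\sum_j\mu_j(M)=|M|$, and then over $M$. The other term is symmetric. It remains to integrate in $\tau$.
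\end{proof}

\begin{lem}\label{lin}
We have $\|\mathcal Kb\|\le\|b\|_*$ and $\|P^0\|\le C$.
\end{lem}

\begin{proof}
Fix $n$ and $M$ with $\mu_n(M)>0$, and write $W=W_n(M,\cdot)$ and $g=g_n(M)$.

Suppose $M$ has type II or III. Then $g\ge4|M|$ by \eqref{tame2}, so $\frac12g\delta\ge|M|\tau^{-2}$. By \eqref{weight},
\[
\frac{\partial_\tau W}W-\kappa_M=\frac{p(M)}\tau-g\delta-\kappa_M\le-\frac12g\delta\le-\frac{|M|}{\tau^2}.
\]
The first inequality is \eqref{damp} for type II, and it is trivial for type III, where $p(M)=0$. If $\partial_\tau x+\kappa_Mx=b_M$, then $y=W|x|$ therefore satisfies $\partial_\tau y+|M|\tau^{-2}y\le W|b_M|$ almost everywhere. Hence
\begin{equation}\label{one}
\max\Big\{\sup_\tau y,\ \int_T^\infty|M|\,y\,\frac{d\tau}{\tau^2}\Big\}\le y(T)+\int_T^\infty W|b_M|\,d\tau .
\end{equation}

If $M=J_n$, then $W=\tau^2$ is increasing, so $y=W|(\mathcal Kb)_M|\le\int_T^\infty W|b_M|$. As $\int_T^\infty2\tau^{-2}d\tau\le1$, the bound \eqref{one} holds without the term $y(T)$.

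Summing over $M$ gives $\|\mathcal Kb\|\le\|b\|_*$. Taking $b=0$ and $x=P^0_M$ in \eqref{one} gives $\|P^0\|\le T^4\sup_n|R|_{n,1/2}\le C$, by Lemma \ref{initial}.
\end{proof}

\subsection{The fixed point}
By Lemmas \ref{bil} and \ref{lin}, the bilinear map $(P,P')\mapsto\mathcal K\{\xi P,P'\}$ on $\mathcal X$ has norm at most $4$. If $16\epsilon\|P^0\|<1$, the right side of \eqref{int} is therefore a contraction of the ball $\|P\|\le2\epsilon\|P^0\|$ into itself. Its fixed point $P$ has locally absolutely continuous coefficients, solves \eqref{flow}--\eqref{bc}, and satisfies $\|P\|\le C\epsilon$. Define
\[
V_n=\omega_n+P_{J_n}(T)-\epsilon R_{J_n}.
\]
Then $V$ is real, $|V_n-\omega_n|\le C\epsilon$, and $H=D+P(T)$ up to a constant.

\subsection{Convergence}
Let $F=\xi P$ and $s\in\{\frac34,1\}$, so that $s\ge s(\tau)$ for all $\tau$. Since $p(M)\ge2$ for type II,
\begin{equation}\label{size}
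|P(\tau)|_{n,s}\le C\epsilon,\qquad|F(\tau)|_{n,s}\le C\epsilon\tau^{-2}\qquad\text{for all }n.
\end{equation}
The coefficients of types I and II tend to $0$ as $\tau\to\infty$. Those of type III have integrable derivatives by Lemma \ref{bil}, so they have limits $Z_M$. By Fatou's lemma, $Z=\sum_{|m|\ge2}Z_MM$ satisfies $\sup_n|Z|_{n,s}\le C\epsilon$.

By Lemma \ref{field}, $X_{F(\tau)}$ and its derivative are $O(\epsilon\tau^{-2})$ on $B_s(7/4)$. For small $\epsilon$ and $z\in B_s(3/2)$, Picard's method thus gives a unique solution in $B_s(7/4)$ of
\[
q(\tau)=z-\int_\tau^\infty X_{F(\tau')}(q(\tau'))\,d\tau',\qquad\tau\ge T,
\]
where the integral is taken coordinatewise. The solution is analytic in $z$. Put $\Phi(z)=q(T)$. Then
\begin{equation}\label{phi}
\|\Phi(z)-z\|_s+\|D\Phi(z)-\mathrm{Id}\|_{\mathfrak H_s\to\mathfrak H_s}\le C\epsilon\qquad\text{on }B_s(3/2).
\end{equation}
So $\Phi$ is a diffeomorphism onto its image, and by uniqueness the maps for the two values of $s$ agree on $B_1(3/2)$. The form $\varpi=\ii\sum dq_n\wedge d\bar q_n$ is bounded on $\mathfrak H_s$. It is constant on pairs of solutions of the variational equation, because the Hessian of $F$ is symmetric. Hence $\Phi$ is symplectic.

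We claim that
\begin{equation}\label{nf}
H\circ\Phi=D+Z+\mathrm{const}\qquad\text{on }B_s(3/2).
\end{equation}
Differentiating along $q(\tau)$ and using \eqref{flow}, we get
\begin{align*}
D(z)-D(\Phi(z))&=\int_T^\infty\sum_M\kappa_MP_MM\,d\tau,\\
P_M(\infty)M(z)-P_M(T)M(\Phi(z))&=\int_T^\infty\Big(\big(\{F,P\}_M-\kappa_MP_M\big)M+P_M\{M,F\}\Big)d\tau,
\end{align*}
with the integrands evaluated at $q(\tau)$. All the series involved, summed over $M$, are dominated by $C\tau^{-2}$. For the brackets this follows from \eqref{abs} and \eqref{size}. For the other terms, $\kappa_M\le\sum_n(1+n^2)\mu_n(M)$ gives
\[
\sum_M\kappa_M|P_M|[M]_s\le\sum_n(1+n^2)r_n^2|F|_{n,s}\le C\tau^{-2}.
\]
We may therefore add all these identities. On the right everything cancels except the integral of the constant term of $\{P,F\}$, which does not depend on $z$. This proves \eqref{nf}.

\subsection{Proof of Theorem \ref{main}}
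\begin{proof}
For $z\in\mathcal T$, estimate \eqref{phi} with $s=1$ gives $|\Phi(z)_n-z_n|\le a_n/2$ when $\epsilon$ is small. This proves (1).

Next, $z(t)=(e^{\ii\Omega_nt}z_n)_n$ is a $C^1$ curve in $B_{3/4}(3/2)$, since $\Omega_n^2e^{-w_n/4}$ is bounded. Every monomial of $Z$ has two factors $J$, so $dZ=0$ on $\mathcal T$. By \eqref{nf},
\[
\varpi(v,\dot z)=dD(z)v=d(H\circ\Phi)(z)v\qquad\text{for all }v\in\mathfrak H_{3/4}.
\]
Since $\Phi$ is symplectic and $D\Phi$ is invertible, $q(t)=\Phi(z(t))$ satisfies $\varpi(v,\dot q)=dH(q)v$ for all $v$. Taking $v$ supported on one mode gives $\dot q_n=\ii\,\partial H/\partial\bar q_n$. Thus $\mathcal E$ is invariant and (2) holds.

The normal form in (3) is \eqref{nf}. In the variables $z_n=a_n\sqrt{1+y_n}\,e^{\ii\theta_n}$ we have $J_n=a_n^2y_n$, and the equations of motion are
\[
\dot y_n=-a_n^{-2}\partial_{\theta_n}Z,\qquad\dot\theta_n=\Omega_n+a_n^{-2}\partial_{y_n}Z .
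\]
Since $Z$ is of second order in $y$, their linearization along an orbit in $\{y=0\}$ is
\[
\dot Y=0,\qquad\dot\Theta=A(t)Y,\qquad A_{nj}=a_n^{-2}\partial_{y_n}\partial_{y_j}Z\big|_{y=0}.
\]
Only monomials with $|m|=2$ contribute to $A$, and \eqref{weight} gives
\[
\sum_j|A_{nj}|\le\sum_{|m|=2,\ m_n>0}m_n|Z_M|e^{-g_n(M)}\le|Z|_{n,1}\le C\epsilon .
\]
Hence $Y$ is constant and $\|\Theta(t)-\Theta(0)\|_{\ell^\infty}\le C\epsilon|t|\,\|Y\|_{\ell^\infty}$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{div}]
The two conditions on $\delta$ alone hold for large $T$, since $\sigma/2>1$. To prove \eqref{damp} we may assume that $|l\cdot\Omega|<4/\tau\le1$. Write $g=g_n(M)$, so that $g\ge16$ by \eqref{tame2}.

We first show that
\begin{equation}\label{lw}
\sum_j|l_j|w_j\le Cg .
\end{equation}
List each $j$ exactly $|l_j|$ times, as $|\nu_1|\ge\dots\ge|\nu_L|$ with $L\ge4$, and let $e_i=\sgn l_{\nu_i}$. This list is part of the one in Lemma \ref{tame}, so $\sum_{i\ge3}w_{\nu_i}\le2g$. Put $S=\sum_{i\ge3}\fl{\nu_i}$. From $\sum e_i\nu_i=0$ and $|\sum e_i\nu_i^2|\le L+1\le S$ we get
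\[
|e_1\nu_1+e_2\nu_2|\le S,\qquad|e_1\nu_1^2+e_2\nu_2^2|\le2S^2 .
\]
If $e_1=e_2$ or $|\nu_1|>|\nu_2|$, the second inequality gives $|\nu_1|\le2S^2$. Otherwise $e_1=-e_2$ and $\nu_1=-\nu_2$, and the first gives $|\nu_1|\le S$. In both cases $\fl{\nu_1}\le S^3$. By \eqref{conc},
\[
w_{\nu_2}\le w_{\nu_1}\le3^\sigma\ln^\sigma S\le3^\sigma\sum_{i\ge3}w_{\nu_i},
\]
which proves \eqref{lw}.

Since $l\cdot\Omega-l\cdot\omega$ is an integer, \eqref{dio} gives
\[
\ln\frac{\gamma\tau}4\le\sum_j\ln\big(1+l_j^2\langle j\rangle^4\big).
\]
At most $3\sqrt g$ terms have $|j|\le\sqrt g$, and by \eqref{lw} each of them is at most $C\ln g$. A term with $|j|>\sqrt g$ is at most $C|l_j|\ln|j|\le C|l_j|w_j\ln^{1-\sigma}g$. Using \eqref{lw} again, we obtain
\[
\ln\tau\le Cg\ln^{1-\sigma}g .
\]
In particular $g\ge C^{-1}\ln\tau$, so $\ln g\ge\frac12\ln\ln\tau$ if $T$ is large. Substituting this back gives $g\ge C^{-1}\ln\tau\,(\ln\ln\tau)^{\sigma-1}$. Therefore
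\[
\tau g\,\delta(\tau)\ge C^{-1}(\ln\ln\tau)^{\sigma/2-1}\ge8
\]
for $T$ large, because $\sigma>2$.
\end{proof}

The last proposition justifies Remark \ref{range} and is not used in the proof of Theorem \ref{main}. It applies to every orbit on a torus $\Phi(\mathcal T)$ that satisfies (2) and $\|\Phi(z)-z\|_1\le\frac12$, the situation both here and in \cite{Cong}.

\begin{prop}\label{shift}
Let $\epsilon>0$ and let $V$ be real and bounded. Suppose that a solution of \eqref{nls} satisfies $a_n/2\le|q_n(t)|\le2a_n$ for all $n,t$, and that $t^{-1}\arg q_n(t)\to n^2+\omega_n$ as $t\to\infty$ for all $n$. Then $\liminf_{|n|\to\infty}(\omega_n-V_n)>0$.
\end{prop}

\begin{proof}
The number $(\omega_n-V_n)/\epsilon$ is the time average of
\[
\operatorname{Re}\sum_{n_1-n_2+\dots+n_5=n}Q,\qquad Q=q_{n_1}\bar q_{n_2}q_{n_3}\bar q_{n_4}q_{n_5}/q_n .
\]
By \eqref{tame1}, as in Lemma \ref{initial}, $\sum|Q|$ is bounded uniformly in $n$ and $t$. Thus $\dot q_j=(\ii j^2+O(1))q_j$ for all $j$. For the same reason, the terms with at least two indices $|n_i|>K$ contribute $o(1)$ as $K\to\infty$, uniformly in $n$ and $t$.

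For $|n|>5K$, each of the remaining $O_K(1)$ terms has exactly one index with $|n_i|>K$. Those in which the corresponding factor is $q_n$ add up to
\[
\frac3{2\pi}\int_{\mathbb T}\Big|\sum_{|j|\le K}q_je^{\ii jx}\Big|^4dx\ge3|q_0|^4\ge\frac3{16}a_0^4 .
\]
Each of the others satisfies $\dot Q=(\ii\Delta+O(1))Q$ with a constant $|\Delta|\ge|n|-O_K(1)$. Since $Q$ is bounded, its time averages over long intervals are $O_K(1/|n|)$. Let $|n|\to\infty$ and then $K\to\infty$.
\end{proof}

\end{document}
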